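\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\height{\operatorname{ht}}
\def\Hilb{\operatorname{Hilb}}
\def\Aff{\operatorname{Aff}}
\def\Lat{\mathsf{L}}
\def\e{\mathbf{e}}
\def\np{\operatorname{NPol}}
\def\cones{\operatorname{Cones}}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\let\epsilon=\varepsilon

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title{Isolated cones at every height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gubeladze and Micha\l ek filtered the poset of rational cones in the upper half-space of $\RR^d$ by the heights of their Hilbert bases. The first term is the poset of normal polytopes. They asked whether the relative homology of consecutive terms is finitely generated over the affine unimodular group, and Gubeladze later conjectured that it is. We show that, for $d\ge26$, this fails at every step of the filtration. We also construct normal polytopes that stay isolated in the first $\lfloor(d-7)/4\rfloor$ terms, which is optimal up to a constant factor.
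\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

One way to study Hilbert bases is to change a cone by one generator at a time. This is how the counterexamples to the unimodular cover and integral Carath\'eodory conjectures were found \cite{Unico,Caratex}. The idea led to the poset $\np(d-1)$ of normal polytopes \cite{Jumps} and then to the poset $\cones(d)$ of rational cones \cite{Cones}. To compare the two, Gubeladze and Micha\l ek introduced a tower of spaces
$$
|\np(d-1)|=X_1(d)\subset X_2(d)\subset X_3(d)\subset\ldots,
$$
in which $X_j(d)$ is built from the cones generated in degrees at most $j$. They expected the union to be contractible, and hoped that each step changes the topology by a finite amount up to symmetry. Precisely, \cite[Question 5.2]{Cones} asks whether all groups $H_i(X_j(d),X_{j-1}(d))$ are finitely generated modules over $\ZZ[\Aff_{d-1}(\ZZ)]$. The affirmative answer is \cite[Conjecture 3.1(b)]{Survey}. Both papers single out the case $i=0$. They also point to an expected consequence: up to equivalence, only finitely many normal polytopes should lose their isolation at any one step.

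We disprove both statements. For every $d\ge26$ and every $j\ge2$, the module $H_0(X_j(d),X_{j-1}(d))$ is not finitely generated (Theorem \ref{homology}). For every $h\ge1$ and $d\ge4h+7$, infinitely many inequivalent normal polytopes are isolated in $X_h(d)$ but not in $X_{h+1}(d)$ (Theorem \ref{persistent}). The linear dependence on $d$ has the right order, since no normal polytope is isolated in $X_{d-2}(d)$ (Proposition \ref{upper}). All examples are explicit, and no computer is used.

The closest earlier results concern the first term of the tower. Minimal elements of $\np(n)$ appear in \cite{Unico}, and maximal ones were found by computer for $n=4,5$ in \cite{Jumps}. We borrow two ingredients from these papers: the cube with its barycenter adjoined to the lattice, which is a minimal polytope of Bruns and Gubeladze, and the octahedra of \cite[Theorem 4.3]{Jumps}. We do not settle the question in small dimensions or for the individual groups $H_i$ with $i>0$. Our results also do not decide the conjecture of \cite{Cones} that $\cones(d)$ is ordered by inclusion.

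\subsection{Cones}\label{Basics}
We follow the terminology of \cite{Kripo,Cones}, but allow an arbitrary lattice of reference $\Lambda\cong\ZZ^d$. For $X\subset\RR\otimes\Lambda$ we write $\Lat(X)=X\cap\Lambda$. Cones are rational, polyhedral, and pointed. The Hilbert basis $\Hilb(C)$ consists of the indecomposable nonzero elements of the monoid $\Lat(C)$. It contains the \emph{extremal generators}, i.e., the primitive vectors on the extremal rays.

A facet $F$ of a full-dimensional cone $C$ determines a primitive linear form $\height_F:\Lambda\to\ZZ$, zero on $F$ and nonnegative on $C$. The numbers $\height_F(v)$ are called the \emph{heights} of $v$.

An inclusion $C\subsetneq D$ is an \emph{elementary extension by $v$} if $\Lat(D)=\Lat(C)+\ZZ_+v$. We then also call $C$ an \emph{elementary descent of $D$ along $v$}. In this situation $v\notin C$ and
\begin{equation}\label{elementary}
D=C+\RR_+v,\qquad\Hilb(D)\subset\Hilb(C)\cup\{v\}.
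\end{equation}
Some extremal generator of $D$ lies outside $C$, and by (\ref{elementary}) it must be $v$.

Suppose $C$ is full-dimensional, $v\in\Lambda$, $\pm v\notin C$, and all heights of $v$ are at least $-1$. Then $C\subset C+\RR_+v$ is called a \emph{height $1$ extension}. Such extensions are elementary \cite[Section 2.2]{Cones}. Indeed, for $w\in\Lat(C+\RR_+v)$, the least $\lambda\ge0$ with $w-\lambda v\in C$ is either $0$ or one of the integers $-\height_F(w)$.

\subsection{The filtration}\label{Filtration}
Let $\deg:\ZZ^d\to\ZZ$ be the last coordinate. The set $\cones^{(j)}(d)$ consists of the cones whose Hilbert basis elements have degrees in $\{1,\ldots,j\}$. Its order is generated by the elementary extensions between its own members. We denote by $X_j(d)$ the geometric realization of the poset $\cones^{(j)}(d)\setminus\{0\}$. The group $\Aff_{d-1}(\ZZ)$ acts on it as the group of degree preserving automorphisms of $\ZZ^d$. Cones in the same orbit are called \emph{equivalent}.

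A nonzero cone is an isolated point of $X_j(d)$ if it has no elementary extension and no elementary descent in $\cones^{(j)}(d)$. Since the added vector belongs to the Hilbert basis of the larger cone, only extensions by vectors of degrees $1,\ldots,j$ have to be excluded.

Any rank $d$ lattice with a surjection $\deg:\Lambda\to\ZZ$ can be identified with $\ZZ^d$ so that $\deg$ becomes the last coordinate. We do this without further mention. For a lattice polytope $P$ we put $C(P)=\RR_+(P\times\{1\})$. The polytope is \emph{normal} if $\Hilb(C(P))=\Lat(P)\times\{1\}$, and the normal polytopes in $\RR^{d-1}$ are thus the vertices of $X_1(d)$. Products of normal polytopes are normal.

\section{Obstructions to elementary relations}\label{Obstructions}

\subsection{Extensions}
We call two facets $F,G$ of a full-dimensional cone \emph{transversal} if $F\cap G$ has codimension $2$ and the map $(\height_F,\height_G):\Lambda\to\ZZ^2$ is surjective.

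\begin{lemma}\label{ridge}
Let $F,G$ be transversal facets of $C$, and let $v\in\Lambda$ satisfy $\height_F(v)\le-2$ and $\height_G(v)\ge2$. Then $C$ has no elementary extension by $v$.
\end{lemma}

\begin{proof}
Put $a=-\height_F(v)$ and $b=\height_G(v)$. Choose $w\in\Lambda$ with $\height_F(w)=-1$ and $\height_G(w)=b-1$. Then
$$
\height_F(w-v/a)=0,\qquad\height_G(w-v/a)=b-1-b/a\ge0.
$$
Only $F$ and $G$ among the facets contain $F\cap G$. After adding to $w$ a large multiple of a lattice point in the relative interior of $F\cap G$, we may therefore assume $w-v/a\in C$. Thus $w\in\Lat(C+\RR_+v)$.

Suppose $w=c+lv$ with $c\in\Lat(C)$ and $l\in\ZZ_+$. From $\height_F(w)<0$ we get $l\ge1$. Then $\height_G(w)\ge b$, a contradiction.
\end{proof}

Let $P$ be a full-dimensional lattice polytope and $h\ge1$. We say that $P$ is \emph{$h$-sealed} if $C(P)$ contains every lattice vector that has degree at most $h$ and all heights at least $-1$. Vectors of zero or negative degree are included here. The following two properties of an $h$-sealed polytope will be used:
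\begin{enumerate}[\rm(S1)]
\item a nonzero lattice vector with all heights $\ge-1$ has positive degree;
\item a lattice vector of positive degree has a height $\ge2$.
\end{enumerate}
The first holds because the nonzero elements of $C(P)$ have positive degree. The second follows by applying the first to the opposite vector.

Being sealed only rules out height $1$ extensions. Passing to a product rules out the others.

\begin{lemma}\label{product}
Let $P$ and $Q$ be $h$-sealed polytopes of positive dimensions. Then $P\times Q$ is $h$-sealed, and $C(P\times Q)$ has no elementary extension by a vector of degree $1,\ldots,h$.
\end{lemma}

\begin{proof}
The facets of $P\times Q$ are $F\times Q$ and $P\times G$, where $F$ and $G$ run over the facets of $P$ and $Q$. So the heights of $v=(p,q,k)$ are those of $(p,k)$ with respect to $C(P)$, together with those of $(q,k)$ with respect to $C(Q)$. This gives the first claim.

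The cones over $F\times Q$ and $P\times G$ are transversal. They meet in the cone over $F\times G$, and the pairs of heights $(1,0)$ and $(0,1)$ are attained on lattice vectors of the form $(p,0,0)$ and $(0,q,0)$.

Now let $v=(p,q,k)\notin C(P\times Q)$ be a lattice vector with $1\le k\le h$. By the first claim, one of its heights is $\le-2$. By symmetry we may assume it is a height of $(p,k)$. By (S2), one of the heights of $(q,k)$ is $\ge2$, and Lemma \ref{ridge} applies.
\end{proof}

\subsection{Descents}
Let $v$ be an extremal generator of a cone $C$. A nonzero element $z\in\Lat(C)$ is called a \emph{witness for $v$} if
\begin{enumerate}[\rm(W1)]
\item $z$ is a nonnegative real combination of elements of $\Hilb(C)\setminus\{v\}$;
\item whenever $z=z'+z''$ in $\Lat(C)$, one of the summands lies in $\ZZ_+v$.
\end{enumerate}

\begin{lemma}\label{witness}
\begin{enumerate}[\rm(a)]
\item If $C'$ is an elementary descent of $C$ along $v$, then every witness for $v$ belongs to $\Hilb(C')$.
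\item A witness for $v$ in a face of $C$ is a witness for $v$ in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (\ref{elementary}) and (W1), a witness lies in $C'$. It is indecomposable there by (W2), because $C'\cap\ZZ_+v=\{0\}$.

(b) If a sum of two elements of $C$ lies in a face $E$, then so do both summands. Hence $\Hilb(E)\subset\Hilb(C)$, and both conditions carry over from $E$ to $C$.
\end{proof}

\section{Normal polytopes that stay isolated}\label{Polytopes}

\subsection{Cross-polytopes}
For integers $m\ge2$ and $r\ge1$ define
$$
a_1=m,\qquad a_{i+1}=a_1\cdots a_i+1,\qquad N=a_1\cdots a_r.
$$
The $a_i$ are pairwise coprime. With respect to the lattice $\ZZ^r$, consider
$$
O(m,r)=\{y\in\RR^r\ |\ s(y)\le1\},\qquad s(y)=\frac{|y_1|}{a_1}+\cdots+\frac{|y_r|}{a_r}.
$$
For $r=3$ these are the octahedra of \cite[Theorem 4.3]{Jumps}. Their normality is derived there from the periodicity theorem for rectangular simplices \cite[Theorem 1.6]{Rect}. We include a direct argument for all $r$.

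\begin{lemma}\label{cross}
\begin{enumerate}[\rm(a)]
\item Every $y\in\ZZ^r$ is a sum of $\lceil s(y)\rceil$ lattice points of $O(m,r)$. In particular, $O(m,r)$ is normal.
\item The point $y^*=(1,a_2-1,\ldots,a_r-1)$ satisfies $s(y^*)=r-1+1/N$. Every $y\in\ZZ^r$ with $Ns(y)\equiv1\pmod N$ satisfies $s(y)\ge s(y^*)$.
\item $O(m,r)$ is $h$-sealed whenever $r\ge h+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry we may assume $y\in\ZZ_+^r$. We use induction on $r$, the case $r=1$ being clear. Write $y=(y',t)$ and put
$$
K=a_1\cdots a_{r-1}=a_r-1,\qquad k=\lceil s(y)\rceil,\qquad k'=\lceil s(y')\rceil.
$$
By induction, $y'=y'_1+\cdots+y'_k$ with $y'_l\in\Lat(O(m,r-1))$ and $y'_l=0$ for $l>k'$. Set $t_l=K(1-s(y'_l))$ for $l\le k'$ and $t_l=K+1$ for $l>k'$. These are nonnegative integers, and $(y'_l,t_l)\in O(m,r)$. Since $Ks(y')\in\ZZ$, we have
$$
t_1+\cdots+t_k=K(k-s(y'))+(k-k')=\big\lfloor(K+1)(k-s(y'))\big\rfloor\ge t.
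$$
Decreasing the $t_l$ within $\ZZ_+$ until their sum is $t$ gives the required decomposition.

(b) The identity $\frac1K-\frac1{K+1}=\frac1{K(K+1)}$ and induction on $r$ yield
$$
\frac1{a_1}-\frac1{a_2}-\cdots-\frac1{a_r}=\frac1N,
$$
which is the first claim. If $Ns(y)\equiv1\pmod N$, then $\sum_i(|y_i|-y_i^*)/a_i$ is an integer. By coprimality, $|y_i|\equiv y_i^*\pmod{a_i}$ for all $i$. As $0\le y_i^*<a_i$, it follows that $|y_i|\ge y_i^*$.

(c) For $\epsilon\in\{\pm1\}^r$ put $s_\epsilon(y)=\sum_i\epsilon_iy_i/a_i$. The integers $N/a_i$ have no common factor, so the heights of $(y,k)$ are the numbers $N(k-s_\epsilon(y))$. The smallest one is $N(k-s(y))$. If it equals $-1$, then (b) gives $k\ge r-1>h$.
\end{proof}

\subsection{Adding centered cubes}
Fix $h\ge1$ and put $n=2h+2$ and $r=h+2$. In this subsection $s$, $s_\epsilon$, $N$, and $y^*$ refer to $O=O(2,r)$. Let
$$
\Gamma=\{x\in\ZZ^n\ |\ x_1\equiv\cdots\equiv x_n\pmod2\},\qquad\|x\|=\max_i|x_i|.
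$$
Every $x\in\Gamma$ is a sum of $\|x\|$ \emph{sign vectors}, i.e., elements of $\{\pm1\}^n$, because each coordinate of $x$ has the parity of $\|x\|$. With respect to the lattice $\Gamma\times\ZZ^r$, consider the polytope
$$
P_h=\{(x,y)\in\RR^n\times\RR^r\ |\ s(y)\le1,\ \ \|x\|+s(y)\le2\}.
$$

\begin{lemma}\label{block}
\begin{enumerate}[\rm(a)]
\item $P_h$ is a normal lattice polytope.
\item $P_h$ is $h$-sealed.
\item Every extremal generator of $C(P_h)$ has a witness of degree $h+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(x,y)\in\Lat(kP_h)$ and $k'=\lceil s(y)\rceil$. Then $k'\le k$ and, since $\|x\|$ is an integer,
$$
\|x\|\le2k-k'=k'+2(k-k').
$$
By Lemma \ref{cross}(a), we can write $y$ as a sum of $k'$ lattice points of $O$ and $k-k'$ zeros. Write $x$ as a sum of $\|x\|$ sign vectors. Attach at most one of these to each of the first $k'$ summands of $y$, and at most two to each of the others. This expresses $(x,y)$ as a sum of $k$ lattice points of $P_h$. As $k$ is arbitrary, the rational polytope $P_h$ is the convex hull of its lattice points, and it is normal.

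(b) The cone $C(P_h)$ is defined by the nonnegativity of the primitive forms
\begin{equation}\label{forms}
N\big(k-s_\epsilon(y)\big),\qquad N\big(2k\pm x_i-s_\epsilon(y)\big).
\end{equation}
Each of them defines a facet. To see this, take $y$ in the open orthant given by $\epsilon$, with $s(y)=1$. The first form is the only one vanishing at $(0,y,1)$, and the second is the only one vanishing at $(\mp\frac32\e_i,\frac12y,1)$. Both points lie in $C(P_h)$.

Suppose a lattice vector $(x,y,k)$ with $k\le h$ has all heights $\ge-1$. This means
$$
Nk-Ns(y)\ge-1,\qquad N(2k-\|x\|)-Ns(y)\ge-1.
$$
The first inequality gives $s(y)\le h+1/N<s(y^*)$. By Lemma \ref{cross}(b), $Ns(y)\not\equiv1\pmod N$. Hence neither left hand side equals $-1$, and $(x,y,k)\in C(P_h)$.

(c) A lattice point $(x,y)$ of $P_h$ with $y\ne0$ has $\|x\|\le1$. So $P_h$ is the convex hull of $[-1,1]^n\times O$ and $[-2,2]^n\times\{0\}$. Sign changes of the $x_i$ preserve $P_h$ and the lattice. It is therefore enough to treat extremal generators of the two forms
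$$
v=(2\sigma,0,1)\qquad\text{and}\qquad v=(\sigma,c,1),
$$
where $\sigma=(1,\ldots,1)$ and $c$ is a vertex of $O$. In both cases the vectors $u_i=v-(2\e_i,0,0)$, $i=1,\ldots,n$, are degree $1$ lattice points of $C(P_h)$, different from $v$. Put
$$
z=\tfrac12(u_1+\cdots+u_n)=(h+1)v-(\sigma,0,0).
$$
This is a lattice vector of degree $h+1$, and it satisfies (W1).

To check (W2), let $z=(x',y',k')+(x'',y'',k'')$ in $\Lat(C(P_h))$. We use the following fact: if $\sigma$ is the sum of two elements of $\Gamma\cap\RR^n_+$, then one of them is zero.

For $v=(2\sigma,0,1)$, the vectors $2k'\sigma-x'$ and $2k''\sigma-x''$ lie in $\Gamma\cap\RR_+^n$ and add up to $\sigma$. So we may assume $x'=2k'\sigma$. The inequality $\|x'\|+s(y')\le2k'$ now forces $y'=0$, and the first summand is $k'v$.

For $v=(\sigma,c,1)$, we have $y'\in k'O$, $y''\in k''O$, and $y'+y''=(k'+k'')c$. Since $c$ is a vertex, $y'=k'c$ and $y''=k''c$. Consequently $\|x'\|\le k'$ and $\|x''\|\le k''$. The vectors $k'\sigma-x'$ and $k''\sigma-x''$ then lie in $\Gamma\cap\RR^n_+$ and add up to $\sigma$. One of them vanishes, and the corresponding summand is a multiple of $v$.
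\end{proof}

\subsection{The duration of isolation}
For $h\ge1$, $d\ge4h+7$, and $m\ge2$ define
$$
R(h,d,m)=P_h\times O(m,d-3h-5).
$$
Since $\dim P_h=3h+4$, this polytope has dimension $d-1$. The second factor has dimension at least $h+2$.

\begin{lemma}\label{rigid}
Let $R=R(h,d,m)$. Then:
\begin{enumerate}[\rm(a)]
\item $R$ is normal and $h$-sealed;
\item $C(R)$ has no elementary extension by a vector of degree $1,\ldots,h$;
\item every extremal generator of $C(R)$ has a witness of degree $h+1$;
\item $\#\Hilb(C(R))$ is strictly increasing in $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both factors are normal and $h$-sealed, by Lemmas \ref{cross} and \ref{block}. So (a) and (b) follow from Lemma \ref{product}. Every vertex of $R$ lies in a face $P_h\times\{c\}$, where $c$ is a vertex of the second factor. Hence (c) follows from Lemmas \ref{block}(c) and \ref{witness}(b). For (d), observe that each $a_i$ is strictly increasing in $m$.
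\end{proof}

\begin{theorem}\label{persistent}
Let $h\ge1$ and $d\ge4h+7$. The normal polytopes $R(h,d,m)$, $m\ge2$, are pairwise inequivalent. Each of them is isolated in $X_1(d),\ldots,X_h(d)$ and is not isolated in $X_{h+1}(d)$.
\end{theorem}

\begin{proof}
Inequivalence follows from Lemma \ref{rigid}(d). Let $C=C(R(h,d,m))$. By Lemma \ref{rigid}(b), $C$ has no elementary extension in $\cones^{(h)}(d)$. By Lemmas \ref{rigid}(c) and \ref{witness}(a), every elementary descent of $C$ has a Hilbert basis element of degree $h+1$. Thus $C$ is isolated in $X_h(d)$, and hence in the preceding terms.

Consider $v=(0,y^*,0,h+1)$, where the first two components refer to $P_h$ and the third to the other factor. We have $s(y^*)=h+1+1/N$. By (\ref{forms}), the heights of $v$ coming from $P_h$ have minimum $-1$. Those coming from the other factor are positive. So $C\subset C+\RR_+v$ is a height $1$ extension, and by (\ref{elementary}) it takes place in $\cones^{(h+1)}(d)$.
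\end{proof}

Isolation cannot last much longer. We use the following bound \cite[Theorem 2.52]{Kripo}: for $d\ge3$ and every lattice polytope $P\subset\RR^{d-1}$, the elements of $\Hilb(C(P))$ have degree at most $d-2$.

\begin{proposition}\label{upper}
For $d\ge3$, no normal polytope is isolated in $X_{d-2}(d)$. Consequently, for $d\ge11$, the largest $h$ such that some normal polytope is isolated in $X_h(d)$ satisfies
$$
\left\lfloor\frac{d-7}4\right\rfloor\le h\le d-3.
$$
\end{proposition}

\begin{proof}
A single point extends to a unit segment. Let $P$ be normal of positive dimension. Remove a vertex $p$ from $\Lat(P)$, and let $P'$ be the convex hull of the remaining points. By normality,
$$
\Lat(C(P))=\Lat(C(P'))+\ZZ_+(p,1).
$$
The quoted bound places this elementary descent in $\cones^{(d-2)}(d)\setminus\{0\}$. The lower estimate for $h$ is Theorem \ref{persistent}.
\end{proof}

\section{The relative homology}\label{Topology}

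By Proposition \ref{upper}, cones over normal polytopes give isolated points in only finitely many terms of the tower when $d$ is fixed. To reach all terms, we combine two such cones and give their generators different degrees.

Fix $d\ge26$ and $j\ge2$. For $m\ge2$ put
$$
A_m=C\big(R(1,d-15,m)\big),\qquad B=C\big(R(2,15,2)\big),\qquad C_m=A_m\times B.
$$
The cone $C_m$ has dimension $d$, and its lattice is the product of the two given lattices. Let $\alpha$ and $\beta$ be the degree functions of the factors. We grade the product by
$$
\deg(w,w')=j\,\alpha(w)+(j-1)\,\beta(w').
$$
This map is onto $\ZZ$, because $j$ and $j-1$ are coprime.

\begin{lemma}\label{isolated}
The cone $C_m$ is an isolated point of $X_j(d)$, and it does not belong to $X_{j-1}(d)$.
\end{lemma}

\begin{proof}
The Hilbert basis of $C_m$ is the union of $\Hilb(A_m)\times\{0\}$, in degree $j$, and $\{0\}\times\Hilb(B)$, in degree $j-1$. So $C_m$ lies in $X_j(d)$ but not in $X_{j-1}(d)$.

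Every extremal generator of $C_m$ lies in one of the faces $A_m\times\{0\}$ and $\{0\}\times B$. By Lemmas \ref{rigid}(c) and \ref{witness}(b), it has a witness of degree $2j$ or $3(j-1)$, respectively. Both numbers exceed $j$. By Lemma \ref{witness}(a), no elementary descent of $C_m$ lies in $\cones^{(j)}(d)$.

Suppose $C_m$ has an elementary extension by $v=(w,w')$ with $1\le\deg v\le j$.

If $w'=0$, then $\alpha(w)=1$. Intersecting with the first factor gives an elementary extension of $A_m$ by $w$. This contradicts Lemma \ref{rigid}(b) for $h=1$.

If $w=0$, then $1\le\beta(w')\le j/(j-1)\le2$. In the same way we get an elementary extension of $B$ by $w'$. This contradicts Lemma \ref{rigid}(b) for $h=2$.

Finally, let both components be nonzero. Since $\deg v>0$, one of them has positive degree in its own factor. By (S2), that component has a height $\ge2$. Any two facets of the form $F\times B$ and $A_m\times G$ are transversal, so Lemma \ref{ridge} shows that all heights of the other component are $\ge-1$. By (S1), the other component has positive degree as well. Therefore
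$$
\deg v\ge j+(j-1)>j,
$$
a contradiction.
\end{proof}

\begin{theorem}\label{homology}
For all $d\ge26$ and $j\ge2$, the $\ZZ[\Aff_{d-1}(\ZZ)]$-module
$$
H_0\big(X_j(d),X_{j-1}(d);\ZZ\big)
$$
is not finitely generated. Its group of coinvariants is free abelian of infinite rank.
\end{theorem}

\begin{proof}
The relative group is free abelian on the path components of $X_j(d)$ that do not meet $X_{j-1}(d)$. The group $\Aff_{d-1}(\ZZ)$ permutes this basis, so the coinvariants are free abelian on the set of orbits. By Lemma \ref{isolated}, each $\{C_m\}$ is such a component. These components lie in different orbits, because $\#\Hilb(C_m)$ is strictly increasing in $m$ by Lemma \ref{rigid}(d). Thus the coinvariants have infinite rank, which is impossible for a finitely generated module.
\end{proof}

A weaker form of the control proposed in \cite{Cones} is compatible with our examples.

\begin{question}
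Is there, for every $d$, a number $h$ such that the inclusion $X_1(d)\subset X_h(d)$ is null-homotopic?
\end{question}

For $d\ge11$, Theorem \ref{persistent} shows that any such $h$ must exceed $(d-7)/4$.

\end{document}
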